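\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathrm C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mdim}{\operatorname{mdim}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title[Rigidity of uniform tracial Cartan pairs]{Rigidity of uniform tracial Cartan pairs for amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 37A20, 37A55, 37B05}
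\keywords{Cartan subalgebras, uniform tracial completion, superrigidity, mean dimension, amenable group actions}
\begin{document}
\begin{abstract}
Every countably infinite amenable group has a free minimal action, of
arbitrarily small mean dimension, for which the uniform tracial completion
of the canonical diagonal determines both the group and the action. In
particular, the action is determined by its set of invariant probability
measures. For arbitrary free actions of amenable groups, mean dimension is
an invariant of the uniform tracial Cartan pair. It is a complete invariant
for Toeplitz extensions of uniquely ergodic Cantor systems with a fixed
polyhedral alphabet of positive dimension.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}

By the theorems of Dye~\cite{Dye} and Ornstein--Weiss~\cite{OW}, the orbits
of a free ergodic probability-preserving action of an infinite amenable
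group remember neither the action nor the group. In the form due to Connes,
Feldman, and Weiss~\cite{CFW}, the hyperfinite $\mathrm{II}_1$ factor has
one Cartan subalgebra up to automorphism. Giordano, Putnam, and Skau found a
topological counterpart, in which the set of all invariant measures replaces
a single measure. Cantor minimal homeomorphisms with the same invariant
measures are orbit equivalent~\cite{GPS}, although they can be very far from
conjugate.

Elliott and Niu~\cite{TC} proved that this flexibility extends to all free
minimal actions of infinite amenable groups with the small boundary
property. The uniform tracial Cartan pair of such an action depends only on
the affine type of its simplex of invariant measures. In particular the
group can always be replaced by $\mathbb Z$. They observed that some
hypothesis is needed~\cite[Remark~8.9]{UR} and began a study of the general
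case~\cite[Section~16]{UR}. Here we ask what the pair remembers without
small boundaries. We show that it can remember everything, and that its
commutative half already does so.

All spaces are compact and metrizable, and $\Gamma$ is a countably infinite
amenable group. For an action on $X$, write $K=M_\Gamma(X)$ for the
invariant probability measures. Write $D^u\subset A^u$ for the uniform
tracial completions of $D=\Cc(X)\subset A=\Cc(X)\rtimes_r\Gamma$. A set is
\emph{universally conull} if it is conull for every $\mu\in K$. An
isomorphism of completed diagonals is \emph{marked} if it induces a
homeomorphism between the two sets of invariant measures. Isomorphisms of
pairs are always marked.

\begin{thm}\label{thm:main}
For every countably infinite amenable group $\Gamma$ and every $d>0$ there
is a free minimal action $\Gamma\curvearrowright X$ with $\mdim(X)<d$ and
the following property. Let a countable group $\Lambda$ act freely on $X'$
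with an invariant probability measure. Then every marked isomorphism
\[
 \Cc(X)^u\longrightarrow\Cc(X')^u
\]
is a conjugacy. That is, it is induced by a Borel bijection $\theta$ between
invariant universally conull sets, and there is an isomorphism
$\kappa:\Gamma\to\Lambda$ with
\[
 \theta(gx)=\kappa(g)\theta(x)\qquad(g\in\Gamma).
\]
\end{thm}

No orbits, normalizers, or ambient algebra occur in the hypothesis, and
$\Lambda$ is not assumed amenable. In particular the completed Cartan pair
determines the group and the action.

\begin{cor}\label{cor:measures}
The action of Theorem~\ref{thm:main} can be chosen so that also:
\begin{enumerate}
\item $\Gamma$ is the only group of homeomorphisms of $X$ whose set of
invariant probability measures is $K$;
\item its uniform measure full group
$\mathcal N_{A^u}(D^u)/\mathcal U(D^u)$ is $\Gamma$;
\item the only projections in $D^u$ are $0$ and $1$.
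\end{enumerate}
\end{cor}

Thus the condition of Giordano, Putnam, and Skau here implies topological
conjugacy. For $\Gamma=\mathbb Z^2$ the action has the uniform Rokhlin
property~\cite{Niu}, but it is not uniformly measure orbit equivalent to a
free action of $\mathbb Z$. By (iii), its pair has no model by an AH system
with diagonal maps. So the single-generator theorem
\cite[Corollary~6.23]{TC} fails at arbitrarily small mean dimension, and the
local homogeneous models of \cite[Theorem~16.13]{UR} cannot always be
assembled into such a system. The ambient algebra, in contrast, need not
remember anything.

\begin{cor}\label{cor:ambient}
One tracially complete $\mathrm C^*$-algebra contains, for every countably
infinite abelian group $\Gamma$, a uniform Cartan subalgebra whose
normalizer modulo diagonal unitaries is $\Gamma$. For nonisomorphic groups,
these subalgebras admit no marked isomorphism.
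\end{cor}

Part of the dynamics survives in every pair.

\begin{thm}\label{thm:mdim}
Free actions of countably infinite amenable groups with isomorphic uniform
tracial Cartan pairs have the same mean dimension.
\end{thm}

No minimality, Rokhlin property, or comparison is assumed. Under the
hypotheses of \cite{ENrc}, it follows that the pair determines the radius of
comparison of the crossed product.

For the standard examples of positive mean dimension, nothing further
survives. A \emph{Toeplitz extension} of a free minimal Cantor system
attaches symbols from an alphabet $Z$ to the points of each orbit. The
symbols are prescribed off a closed set and arbitrary on it. The measure of
that set is the \emph{intensity}; see Definition~\ref{def:toeplitz}.

\begin{thm}\label{thm:toeplitz}
Consider two Toeplitz extensions, for possibly different groups, with the
same alphabet $Z$. If an affine homeomorphism between the simplexes of their
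bases matches the intensities, then their uniform tracial Cartan pairs are
isomorphic. If the bases are uniquely ergodic and $Z$ is a finite polyhedron
of positive dimension, then the pairs are isomorphic exactly when the mean
dimensions agree. Every value in $(0,\infty)$ occurs over every such base.
\end{thm}

\begin{rem}
We do not classify all pairs. By Theorem~\ref{thm:main}, a complete
invariant would have to distinguish all countably infinite amenable groups.
We also make no claim about isomorphism of the uncompleted crossed products.
\end{rem}

The proof of Theorem~\ref{thm:main} has three parts. We build $X$ from
countably many layers of symbols, whose blocks can be deformed into one
another independently on large tiles. Now let $T$ be a transformation of
$D^u$ fixing every invariant measure. Brouwer's fixed point theorem shows
that a high layer of $Tx$ cannot depend on the low layers of $x$. Finally,
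we write labels into a high layer and random functions of those labels into
a low one. This forces $T$ to copy a nearby site, always the same one.

The closest earlier example is Lindenstrauss's minimal homeomorphism with no
nontrivial factor of finite entropy~\cite{Lin95}; see also~\cite{LW}.
Rigidity of \emph{continuous orbit equivalence} on connected spaces is well
known~\cite{BT,Li}, but there the orbits are given and the cocycle is
continuous. The construction of minimal subshifts as limits of strongly
irreducible ones follows~\cite{FT,FSZ}, and the use of random functions is
borrowed from dictatorship testing in complexity theory.
Meyerovitch~\cite{Mey} defined a dimension from the topological space and
its invariant measures, which equals mean dimension under the uniform
Rokhlin property. Theorem~\ref{thm:mdim} concerns Borel maps and needs no
such property. The Toeplitz construction is that of Lindenstrauss and
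Weiss~\cite{LW}, with the base recorded as a coordinate.

Section~\ref{sec:prelim} recalls the results we use.
Section~\ref{sec:construction} constructs the action, and
Section~\ref{sec:rigidity} proves Theorem~\ref{thm:main} and its
corollaries. Sections~\ref{sec:mdim} and~\ref{sec:toeplitz} prove
Theorems~\ref{thm:mdim} and~\ref{thm:toeplitz}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Completed diagonals}

Put $\|f\|_{1,K}=\sup_{\mu\in K}\int|f|\,d\mu$. On bounded sets this gives
the same uniformity as the uniform $2$-norm. We use the following results of
Elliott and Niu.
\begin{enumerate}
\item $D^u$ consists of the bounded Borel functions that are
$\|\cdot\|_{1,K}$-limits of bounded sequences of continuous functions,
modulo universally null sets \cite[Lemma~6.1]{TC}.
\item A marked isomorphism of completed diagonals is induced by a Borel
bijection between universally conull sets that matches the invariant
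measures \cite[Theorem~6.3]{TC}.
\item Call a Borel set \emph{regular} if its indicator is in $D^u$. The
pairs of two free amenable actions are isomorphic exactly when there is a
\emph{uniform measure orbit equivalence} \cite[Theorem~6.18]{TC}. This is a
Borel orbit equivalence $\theta$ between invariant universally conull sets
that matches the invariant measures and the completed diagonals. The sets
$\{x:\theta(gx)=h\theta(x)\}$, and their analogues for $\theta^{-1}$, must
be regular.
\item The quotient $\mathcal N_{A^u}(D^u)/\mathcal U(D^u)$ is the
\emph{uniform measure full group}. It consists of the orbit-preserving
bijections $T$ for which every set $\{x:Tx=gx\}$ is regular. Its elements
fix each $\mu\in K$ and preserve $D^u$
\cite[Propositions~6.8 and~6.9]{TC}.
\end{enumerate}
By Dini's theorem, a countable partition into regular sets has uniformly
small tails over $K$.

\subsection{Averages and tilings}

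Fix a proper length function on $\Gamma$, with closed balls $B_r$ about the
identity $e$. We use the right-invariant metric
$|\gamma\gamma'^{-1}|$, so the $r$-neighborhood of a set $E$ is $B_rE$.
The shift on configurations is $(gx)(\gamma)=x(\gamma g)$. Elements of
$\Gamma$ used as coordinates are called \emph{sites}.

Let $(\Phi_k)$ be a left F\o lner sequence. The \emph{empirical measure} of
$x$ on $\Phi_k$ is the uniform measure on the family
$(\gamma x)_{\gamma\in\Phi_k}$. Limits of empirical measures are invariant.
By the mean ergodic theorem, every ergodic measure is such a limit for a
suitable sequence of points. A random element of a $\Gamma$-space is
\emph{stationary} if its law is invariant.

We use the tiling theorem of Downarowicz, Huczek, and Zhang~\cite{DHZ}. For
every finite $B\subset\Gamma$ and $\eta>0$, the group is a disjoint union of
right translates of finitely many finite shapes, such that each tile $Q$
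has fewer than $\eta|Q|$ sites $\gamma$ with $B\gamma\not\subset Q$. The
tiles can be made arbitrarily large. Those contained in $\Phi_k$ cover all
but $o(|\Phi_k|)$ of it.

\section{A free minimal action with flexible stages}\label{sec:construction}

A \emph{subshift} is a nonempty closed invariant subset of
$\mathbb A^\Gamma$, where $\mathbb A$ is compact and metrizable.

\begin{defn}
A subshift $Z$ is \emph{flexible with range $r$} if the following hold. For
$x,x'\in Z$, write $\Delta=\{\gamma:x(\gamma)\ne x'(\gamma)\}$.
\begin{enumerate}[label=(F\arabic*)]
\item A configuration that agrees on each ball of radius $r$ with some point
of $Z$ belongs to $Z$.
\item For $x,x'\in Z$ and finite $E$, some $z\in Z$ equals $x'$ on $E$ and
equals $x$ outside $B_rE\cap B_r\Delta$.
\item If $x,x'\in Z$ and $\Delta$ is finite, then a path in $Z$ joins $x$ to
$x'$ and is constant outside $B_r\Delta$.
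\end{enumerate}
\end{defn}

The range can always be increased, and a product of two flexible subshifts
is flexible.

Let $G_q$ be the complete graph on the vertex set $[q]$, regarded as a
compact one-dimensional complex. The \emph{support} of a point is the vertex
set of the smallest cell containing it. For $g\in\Gamma$ and $s>0$, let
$Z(q,g,s)$ consist of the configurations $x:\Gamma\to G_q$ such that:
\begin{enumerate}[label=(\alph*)]
\item distinct sites whose values are not vertices are more than $s$ apart;
\item if $g\ne e$, then $x(\gamma)$ and $x(g\gamma)$ always have disjoint
supports.
\end{enumerate}
Both conditions are closed.

\begin{lem}\label{lem:layer}
If $q\ge7$, then $Z(q,g,s)$ is flexible. Its mean dimension is at most
$1/|B_{s/2}|$.
\end{lem}

\begin{proof}
Take $r\ge\max\{s,|g|\}$. A greedy choice of vertices gives a point, and
(F1) is clear.

For (F2), put $z=x'$ on $E$, and keep $x$ at the other sites outside
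$B_r E\cap B_r\Delta$. Fill the remaining sites $\gamma$ one at a time with
vertices, avoiding the supports already present at $g^{\pm1}\gamma$. If a
kept site is within $r$ of a site of $E$, then it is outside $B_r\Delta$.
Hence $x=x'$ at that site of $E$, and no condition is violated between them.

For (F3), first slide all values in $B_r\Delta$ to vertices of their
supports, in the same way wherever $x=x'$. Next choose a vertex $u(\gamma)$
for each $\gamma\in\Delta$. If $g\neq e$, avoid the at most six values of
$x$, $x'$, and $u$ at $g^{\pm1}\gamma$. Move the sites of $\Delta$ one at a
time along edges to $u$. These moves respect (a) and (b), and they join both
$x$ and $x'$ to the same configuration.

Finally, by (a), the patterns on a finite set $F$ lie in a subcomplex of
$G_q^F$ of dimension at most $|B_{s/2}F|/|B_{s/2}|$.
\end{proof}

A pattern $w$ on $B_r$ \emph{occurs at $a$} in $x$ if $(ax)|_{B_r}=w$. The
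\emph{window} of this occurrence is $B_ra$. A \emph{$t$-net} is a maximal
set whose points are more than $t$ apart.

\begin{lem}\label{lem:forcing}
Let $Z$ be flexible with range $r$, and let the pattern $w$ on $B_r$ occur
in $Z$. For all sufficiently large $t$, the set
\[
 Z^+=\{x\in Z:\text{$w$ occurs in $x$ at a point of every ball of radius }2t\}
\]
is a flexible subshift. If $N$ is a $t$-net, each $x\in Z$ can be changed
inside $B_{2r}N$ to a point of $Z^+$ with an occurrence within $4r$ of every
point of $N$.
\end{lem}

\begin{proof}
Choose $a_0$ with $|a_0|>13r$, and take $t>2|a_0|+13r$. Put $\ell=2t$ and
$N'=a_0N$. The sets $N,N'$ are disjoint, and the points of $N\cup N'$ are
more than $13r$ apart. Every ball of radius $\ell-4r$ meets both sets.

\medskip\noindent\emph{Planting.}
To \emph{plant} at $a$, do nothing if $w$ already occurs within $4r$ of $a$.
Otherwise use (F2) to install $w$ at $a$, changing only $B_{2r}a$. By (F3),
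this is achieved by a path that is constant outside $B_{3r}a$. No existing
occurrence is disturbed along the path. At the end there is an occurrence
within $4r$ of $a$, with window in $B_{5r}a$.

By (F1), we may plant simultaneously at any set of points of $N\cup N'$.
Also by (F1), the same local path serves for two configurations that agree
on $B_{5r}a$. Planting at all of $N$ proves the last assertion. The set
$Z^+$ is closed and invariant, and satisfies (F1) with range $\ell+r$.

\medskip\noindent\emph{Gluing.}
Let $x,x'\in Z^+$ and let $E$ be finite. Apply (F2) in $Z$ to
$E_1=B_{2\ell+5r}E$, obtaining $z$. Call $\gamma$ bad if $z$ agrees on
$B_{\ell+r}\gamma$ with neither $x$ nor $x'$. Such a ball meets
$B_rE_1\cap B_r\Delta$ and also the complement of $E_1$. Its points are
therefore more than $3r$ from $E$, and within a bounded distance of both $E$
and $\Delta$.

Plant at the points of $N$ that lie within $\ell-4r$ of a bad site. This
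does not change $z$ on $E$. A ball of radius $\ell$ about a bad site now
contains an occurrence. The other balls retain one from $x$ or $x'$. This
proves (F2) for $Z^+$.

\medskip\noindent\emph{Paths.}
Let $x,x'\in Z^+$ with $\Delta$ finite. In both configurations, plant at all
points of $N\cup N'$ within $2\ell+18r$ of $\Delta$. Use the same path at
$a$ whenever $B_{5r}a$ misses $\Delta$. These paths stay in $Z^+$. Their
endpoints $y,y'$ agree outside $B_{7r}\Delta$.

Let $E$ be the union of those balls $B_{6r}a$, $a\in N'$, that meet
$B_{7r}\Delta$. By (F2) in $Z$, some $z$ equals $y'$ on $E$ and equals $y$
outside $B_rE$. Then $z=y'$ on all of $B_{6r}N'$. By (F3) in $Z$, there is a
path from $y$ to $z$ that is constant on $B_{5r}N$, and a path from $z$ to
$y'$ that is constant on $B_{5r}N'$. Both are constant outside
$B_{21r}\Delta$.

If $B_{\ell+r}\gamma$ misses $B_{21r}\Delta$, its occurrences survive along
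both paths. Otherwise $B_{\ell-4r}\gamma$ contains a point of $N$ and a
point of $N'$ at which we planted. The occurrence near the first survives
along the first path, and that near the second along the second. Thus both
paths lie in $Z^+$, which proves (F3).
\end{proof}

We now construct the action. Choose layers $Z_n=Z(q_n,g_n,s_n)$ with
\[
 7\le q_n\to\infty,\qquad \sum_n 1/|B_{s_n/2}|<d.
\]
For even $n$ take $g_n=e$. For odd $n$ let $g_n$ run through
$\Gamma\setminus\{e\}$. In an even layer, any set of values can be replaced
by arbitrary vertices.

Let $X_0$ be a point. Given a flexible subshift
$X_{n-1}\subset Z_1\times\dots\times Z_{n-1}$, put $Y_n=X_{n-1}\times Z_n$.
By (F2), some finite pattern of $Y_n$ contains translates of a $1/n$-dense
set of the patterns of $Y_n$ on $B_n$. Extend it to a pattern $w_n$ of $Y_n$
on a ball $B_{r_n}$. Take $r_n\ge n$ so large that $X_{n-1}$ and $Y_n$ are
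flexible with range $r_n$, and so that
\[
 r_n\ge 2(2t_{n-1}+r_{n-1})\quad(n>1).
\]
Let $X_n=Y_n^+$ be given by Lemma~\ref{lem:forcing}, with $t_n$ so large
that
\begin{equation}\label{eq:sparse}
 |B_{9r_n}|<2^{-n}|B_{t_n/2}|.
\end{equation}
Finally, put
\[
 X=\Bigl\{(x_n)_n\in\prod_nZ_n:(x_1,\dots,x_n)\in X_n\text{ for all }n\Bigr\}.
\]

The space $X$ is nonempty by compactness, and the odd layers make the action
free. Every point contains every $w_n$, so every orbit is dense. Mean
dimension is monotone for subsystems and countably subadditive for products.
Hence $\mdim(X)<d$ by Lemma~\ref{lem:layer}.

The conditions imposed at late stages can be met on a sparse set.

\begin{lem}\label{lem:background}
Let $n\ge0$ and let $\Phi\subset\Gamma$ be finite. There are $y\in X$ and
$P\subset\Gamma$ with $|\Phi\cap B_{4r_{n+1}}P|\le2^{-n}|\Phi|$ such that
\begin{equation}\label{eq:certificate}
 \parbox{0.8\textwidth}{for every $j>n$, every ball of radius $2t_j$
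 contains a point at which $w_j$ occurs in $y$ with window inside $P$.}
\end{equation}
Consequently, a point of $X_n\times\prod_{j>n}Z_j$ belongs to $X$ whenever
it agrees with $y$ on $P$.
\end{lem}

\begin{proof}
If $N_j$ is a $t_j$-net, then $B_{9r_j}N_j$ has upper density less than
$2^{-j}$, by \eqref{eq:sparse}. Averaging over right translates, we may
choose $N_j$ with $|\Phi\cap B_{9r_j}N_j|\le2^{-j}|\Phi|$. The set
$P=\bigcup_{j>n}B_{5r_j}N_j$ then has the required size.

Construct $y^j\in X_j$ inductively. Adjoin any point of $Z_j$ to $y^{j-1}$,
and apply Lemma~\ref{lem:forcing} with the net $N_j$.

Fix $n<j\le M$ and a ball $Q=B_{2t_j+r_j}\gamma$. Suppose $Q$ meets
$B_{2r_i}N_i$ for some $j<i\le M$. Then $Q\subset B_{3r_i}N_i\subset P$, and
any occurrence of $w_j$ in $y^M$ within $2t_j$ of $\gamma$ will do.
Otherwise the first $j$ layers of $y^M$ agree with $y^j$ on $Q$, and we use
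the occurrence near a point of $N_j\cap B_{t_j}\gamma$. Thus $y^M$ satisfies
\eqref{eq:certificate} for $j\le M$. Let $y$ be a cluster point of $(y^M)$.
\end{proof}

For even $m$, a pair $(y,P)$, and $\omega:\Gamma\to\{0,1\}$, define
$y[\omega]$ by replacing the $m$th layer of $y$ with $\omega$ outside $P$.
Here $0$ and $1$ denote two fixed vertices. Write $\xi_m(x)=x_m(e)$. Let
$\beta_m:X\to[0,1]$ be a continuous function of $\xi_m$ taking the values
$0$ and $1$ at these vertices.

\begin{lem}\label{lem:random-background}
For even $m$ there is a stationary random pair $(y,P)$ such that
$y[\omega]\in X$ for every $\omega$ and $\Pb(e\in P)\le2^{1-m}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:background} with $n=m-1$ along a F\o lner sequence.
Take a limit of the empirical measures of the resulting pairs.
Condition~\eqref{eq:certificate} is closed and invariant in
$X\times2^\Gamma$, so it holds almost surely.
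\end{proof}

\section{Transformations fixing the invariant measures}\label{sec:rigidity}

Let $X$ be the action just constructed. Call a Borel map $T$, defined on a
universally conull subset of $X$ and with values in $X$, \emph{admissible}
if
\[
 T_*\mu=\mu\quad(\mu\in K),\qquad f\circ T\in D^u\quad(f\in\Cc(X)).
\]
We do not assume that $T$ preserves orbits, commutes with the action, or is
invertible.

\subsection{Independence from the low layers}

\begin{prop}\label{prop:coupling}
Let $T$ be admissible, let $n<m$ with $m$ even, and let $J$ be a finite set.
Every stationary random element $((c^i)_{i\in J},\tau)$ of
$X_n^J\times[q_m]^\Gamma$ has a stationary coupling with random points
$x^i\in X$, $i\in J$, such that:
\begin{enumerate}
\item with probability at least $1-2^{-n}$, for all $i$, the first $n$
layers of $x^i$ agree with $c^i$ on $B_{r_{n+1}}$ and $\xi_m(x^i)=\tau(e)$;
\item almost surely, $\xi_m(Tx^i)$ does not depend on $i$.
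\end{enumerate}
\end{prop}

\begin{proof}
The invariant joint laws satisfying (i) and (ii) form a compact convex set.
Indeed, the event in (i) is closed. Condition (ii) says that the integrals
\[
 \int|h\xi_m(Tx^i)-h\xi_m(Tx^j)|,\qquad h\in\Cc(G_{q_m}),
\]
vanish, and admissibility makes these continuous in the joint law. By the
Krein--Milman theorem, it suffices to treat an ergodic input. Write its law
as the limit of the empirical measures of points $((c_k^i)_i,\tau_k)$ on a
F\o lner sequence $\Phi_k$. Put $r=r_{n+1}$.

\medskip\noindent\emph{The coupling.}
Let $(y_k,P_k)$ be given by Lemma~\ref{lem:background} for $n$ and $\Phi_k$.
Put $E_k=\Phi_k\setminus B_{3r}P_k$. Use (F2) in $X_n$ to replace the first
$n$ layers of $y_k$ by $c_k^i$ on $E_k$, making no change outside $B_rE_k$.
Also replace the $m$th layer by $\tau_k$ on $\Phi_k\setminus P_k$. The
resulting point $x_k^i$ belongs to $X$, since it agrees with $y_k$ on $P_k$.

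Pass to a subsequence along which the empirical measures of
$((c_k^i)_i,\tau_k,(x_k^i)_i)$ converge, say to $\rho$. The event in (i)
holds at each $\gamma\in\Phi_k\setminus B_{4r}P_k$ with
$B_r\gamma\subset\Phi_k$. This proves (i).

For fixed $k$, the points $x_k^i$ have the same layers beyond the $n$th. So
the variables $\xi_m(x^i)$ have a common law $\nu$. Put
\[
 K_\nu=\{\lambda\in K:(\xi_m)_*\lambda=\nu\}.
\]
Fix a Borel set $H\subset G_{q_m}$ and let $p=1_H\circ\xi_m\circ T$. Since
$T$ preserves every invariant measure,
\[
 \int|p-h\circ\xi_m\circ T|\,d\lambda=\int|1_H-h|\,d\nu
 \qquad(\lambda\in K_\nu,\ h\in\Cc(G_{q_m})).
\]
Hence $p$ can be approximated in $L^1(\lambda)$, uniformly over $K_\nu$, by
continuous functions $X\to[0,1]$.

Fix two indices, and denote the corresponding points by $x,x'$ and
$x_k,x_k'$. To prove (ii), it suffices to show that
\[
 \alpha:=\int(p(x)-p(x'))_+\,d\rho=0.
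\]

\medskip\noindent\emph{Order of the choices.}
Let $\eta>0$. First choose $f_0:X\to[0,1]$ continuous, depending only on the
sites in a ball $B_v$, and within $\eta$ of $p$ uniformly over $K_\nu$. Next
choose a tiling in which every tile $Q$ has more than $1/\eta$ sites, and
fewer than $\eta|Q|$ sites $\gamma$ with $B_{v+3r}\gamma\not\subset Q$. Let
$L$ be the largest size of a tile. Last, choose a continuous
$f:X\to[0,1]$ within $\eta/L$ of $p$ uniformly over $K_\nu$.

\medskip\noindent\emph{A cube of configurations.}
Fix $k$, and let $\mathcal Q$ be the set of tiles contained in $\Phi_k$. For
$Q\in\mathcal Q$ put $Q^-=\{\gamma:B_{3r}\gamma\subset Q\}$. Apply (F2) and
(F3) to the first $n$ layers. They give a path from $x_k$ to a point that
equals $x_k'$ on $Q^-$. This path moves only sites that are within $2r$ both
of $Q^-$ and of $\{x_k\ne x_k'\}\subset B_rE_k$. It is therefore constant
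on $P_k$.

No ball of radius $r$ meets the moving sites of two tiles. By (F1) and
Lemma~\ref{lem:background}, the paths combine to a continuous map
\[
 z:[0,1]^{\mathcal Q}\longrightarrow X.
\]
Its layers beyond the $n$th are those of $x_k$. On $Q^-$ we have $z(t)=x_k$
if $t_Q=0$, and $z(t)=x_k'$ if $t_Q=1$.

\medskip\noindent\emph{The fixed point.}
Let $Q^*=\{\gamma\in Q:f_0(\gamma x_k)>f_0(\gamma x_k')\}$ and put
\[
 a_Q=\sum_{\gamma\in Q^*}f_0(\gamma x_k),\qquad
 b_Q=\sum_{\gamma\in Q^*}f_0(\gamma x_k'),\qquad
 S_Q(t)=\sum_{\gamma\in Q^*}f(\gamma z(t)).
\]
Choose $h_Q\in\frac12+\mathbb Z$ within $\frac12$ of $(a_Q+b_Q)/2$. By
Brouwer's theorem, the map
\[
 t\longmapsto\bigl(\min\{1,\max\{0,t_Q+S_Q(t)-h_Q\}\}\bigr)_{Q\in\mathcal Q}
\]
has a fixed point $t$. Put $z_k=z(t)$. For each $Q$, one of three cases
holds.

If $t_Q=0$ and $S_Q(t)\le h_Q$, compare $S_Q(t)$ with $a_Q$. If $t_Q=1$ and
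$S_Q(t)\ge h_Q$, compare it with $b_Q$. In both cases,
\[
 \tfrac12(a_Q-b_Q)\le\tfrac12+\eta|Q|+\sum_{\gamma\in Q}|f-f_0|(\gamma z_k).
\]
In the remaining case $S_Q(t)=h_Q$ is a half-integer. Then
$\sum_{\gamma\in Q}\min\{f,1-f\}(\gamma z_k)\ge\frac12$, and so
\[
 \tfrac12(a_Q-b_Q)\le\tfrac12L\le L\sum_{\gamma\in Q}\min\{f,1-f\}(\gamma z_k).
\]

Sum over $\mathcal Q$ and divide by $|\Phi_k|$. Pass to a subsequence along
which the empirical measures of $z_k$ converge to $\lambda$. The $m$th layer
of $z_k$ is that of $x_k$, so $\lambda\in K_\nu$. Since $p$ takes only the
values $0$ and $1$,
\[
 \int|f-f_0|\,d\lambda\le2\eta,\qquad
 \int\min\{f,1-f\}\,d\lambda\le\eta/L.
\]
The left-hand sides sum in the limit to
$\frac12\int(f_0(x)-f_0(x'))_+\,d\rho\ge\frac12(\alpha-2\eta)$. Therefore
\[
 \tfrac12(\alpha-2\eta)\le\tfrac12\eta+\eta+2\eta+\eta.
\]
As $\eta$ was arbitrary, $\alpha=0$.
\end{proof}

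\subsection{Locating the image of a point}

Vectors are given the maximum norm.

\begin{prop}\label{prop:dictator}
Let $T$ be admissible and $\mu\in K$. If $\phi:X\to[0,1]^2$ is continuous
and depends on finitely many coordinates, then
\[
 \inf_{g\in\Gamma}\int|\phi(Tx)-\phi(gx)|\,d\mu(x)=0.
\]
\end{prop}

\begin{proof}
Fix $\eps>0$. Choose an even $m_0$ with $2^{1-m_0}<\eps$, and write
$\beta=\beta_{m_0}$. Choose continuous functions $\phi_0:X\to[0,1]^2$ and
$\beta_0:X\to[0,1]$, depending on finitely many coordinates, with
\[
 \|\phi\circ T-\phi_0\|_{1,K}<\eps,\qquad
 \|\beta\circ T-\beta_0\|_{1,K}<\eps.
\]
Choose a ball $B$ and an integer $n\ge m_0$ such that $\phi,\phi_0,\beta_0$
depend only on the first $n$ layers in $B$. Increase $n$ so that
$B\subset B_{r_{n+1}}$ and $2^{-n}<\eps$.

\medskip\noindent\emph{Labels.}
Take three independent stationary random objects:
\begin{itemize}[leftmargin=*]
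\item a point $c\in X$ with law $\mu$;
\item a pair $(y,P)$ as in Lemma~\ref{lem:random-background}, for the layer
$m_0$;
\item a field $\iota:\Gamma\to I$ of independent uniform elements of a
finite set $I$, so large that $\iota$ is injective on $B$ with probability
at least $1-\eps$.
\end{itemize}
Let $R$ be a Borel rounding map from $[0,1]^2$ to a finite set $V$, moving
points by at most $\eps$. Call the elements of $\mathcal L=I\times V$
\emph{labels}, and put
\[
 \tau(\gamma)=\bigl(\iota(\gamma),R\phi(\gamma c)\bigr).
\]
Choose an even $m>n$ so large that the labels can be identified with
vertices of $G_{q_m}$.

Let $c^0$ be the first $n$ layers of $c$. For each function
$\psi:\mathcal L\to\{0,1\}$, let $c^\psi$ be the first $n$ layers of
$y[\psi\circ\tau]$. Apply Proposition~\ref{prop:coupling} to this finite
family, keeping $c,y,P,\iota$ on the same probability space. We obtain
points $x^0$ and $x^\psi$, and a single random variable
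\[
 \sigma=\xi_m(Tx^0)=\xi_m(Tx^\psi)\qquad\text{for all }\psi.
\]

\medskip\noindent\emph{The label $\sigma$ comes from a nearby site.}
Fix $\psi$, and extend it by zero to the rest of $G_{q_m}$. With probability
at least $1-2\eps$, we have $\beta(x^\psi)=\psi(\xi_m(x^\psi))$. The law of
$x^\psi$ belongs to $K$, so $Tx^\psi$ has the same law. Thus
$\beta(Tx^\psi)=\psi(\sigma)$ with probability at least $1-2\eps$. Also
$\beta_0(x^\psi)=\beta_0(y[\psi\circ\tau])$ with probability at least
$1-\eps$. Hence
\begin{equation}\label{eq:hash}
 \Ex\,\bigl|\beta_0(y[\psi\circ\tau])-\psi(\sigma)\bigr|\le4\eps.
\end{equation}
In the same way, $\sigma$ is a label with probability at least $1-\eps$.

Average \eqref{eq:hash} uniformly over all $\psi$. The variables
$\sigma,\tau,y,P$ do not depend on $\psi$, and $\beta_0(y[\psi\circ\tau])$
involves only the values of $\psi$ on $\tau(B)$. If $\sigma$ is a label
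outside $\tau(B)$, the average of the integrand is therefore $\frac12$. This
happens with probability at most $8\eps$. So, outside an event of
probability $10\eps$, the map $\tau$ is injective on $B$ and
$\sigma=\tau(b)$ for a unique $b\in B$.

\medskip\noindent\emph{The site does not depend on $c$.}
For $a\in B$, let $e_{y,P}(a)$ be the average of
$|\beta_0(y[\omega])-\omega(a)|$ over $\omega\in\{0,1\}^B$. For $a\ne a'$,
\[
 e_{y,P}(a)+e_{y,P}(a')\ge\tfrac12.
\]
Let $b^*$ be a minimizer, chosen as a Borel function of $(y,P)$. Then
$e_{y,P}(a)\ge\frac14$ for all $a\ne b^*$. Where $b$ is defined, the average
over $\psi$ of the integrand in \eqref{eq:hash} is $e_{y,P}(b)$. So
$b\ne b^*$ there with probability at most $16\eps$, and
\begin{equation}\label{eq:site}
 \Pb\bigl(\sigma\ne\tau(b^*)\bigr)\le26\eps.
\end{equation}

Now consider $x^0$. With probability at least $1-\eps$, the point
$\xi_m(x^0)$ is a label whose second component is within $\eps$ of
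$\phi(x^0)$. The same then holds for $Tx^0$. By \eqref{eq:site},
\[
 |\phi(Tx^0)-\phi(b^*c)|\le2\eps
\]
with probability at least $1-27\eps$. Moreover
$\Ex|\phi(Tx^0)-\phi_0(x^0)|<\eps$, and $\phi_0(x^0)=\phi_0(c)$ with
probability at least $1-\eps$. It follows that
\[
 \Ex\,|\phi_0(c)-\phi(b^*c)|\le31\eps.
\]
Since $b^*$ is independent of $c$, some fixed $g\in B$ satisfies
$\int|\phi_0-\phi\circ g|\,d\mu\le31\eps$. Therefore
$\int|\phi\circ T-\phi\circ g|\,d\mu\le32\eps$.
\end{proof}

\begin{thm}\label{thm:admissible}
Every admissible map agrees on a universally conull set with a single
element of $\Gamma$.
\end{thm}

\begin{proof}
Put $\beta=\beta_8$, and take $(y,P)$ from
Lemma~\ref{lem:random-background} for the eighth layer. Then
$\Pb(e\in P)<1/100$. Let $\mu_*$ be the law of $y[\omega]$, where $\omega$
is an independent field of independent fair bits. For $g\ne g'$,
\[
 \int|\beta\circ g-\beta\circ g'|\,d\mu_*\ge\tfrac12-\tfrac2{100}.
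\]
So at most one $g$ satisfies $\int|\beta\circ T-\beta\circ g|\,d\mu_*<1/5$.

Let $\mu\in K$, and let $f:X\to[0,1]$ be continuous and depend on finitely
many coordinates. Apply Proposition~\ref{prop:dictator} to
$\phi=(\beta,f)$ and $(\mu+\mu_*)/2$. Every sufficiently good approximant is
the element $g$ just singled out, which is independent of $\mu$ and $f$.
Thus $f\circ T=f\circ g$ almost everywhere for every $\mu$. Countably many
such functions separate points.
\end{proof}

\begin{lem}\label{lem:subgroup}
If $\Gamma_0$ is a proper subgroup of $\Gamma$, then for some $\mu\in K$
there is a $\Gamma_0$-invariant function in $L^\infty(\mu)$ that is not
$\Gamma$-invariant.
\end{lem}

\begin{proof}
Use $\beta$ and $(y,P)$ from the preceding proof. Let $\omega$ be constant
on each coset $\Gamma_0\gamma$, with independent fair values on different
cosets and independent of $(y,P)$. This field is stationary. Let $\mu$ be
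the law of $y[\omega]$. In $L^2(\mu)$,
\[
 \|\beta\circ h-\beta\|^2\le\tfrac2{100}\quad(h\in\Gamma_0),\qquad
 \|\beta\circ g-\beta\|^2\ge\tfrac{48}{100}\quad(g\notin\Gamma_0).
\]
The conditional expectation $u$ of $\beta$ on the $\Gamma_0$-invariant sets
lies in the closed convex hull of the functions $\beta\circ h$. So
$\|u-\beta\|^2\le2/100$. If $u$ were $\Gamma$-invariant, we would have
$\|\beta\circ g-\beta\|^2\le8/100$ for all $g$, a contradiction.
\end{proof}

\subsection{Reconstruction of the action}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The marked isomorphism is induced by a Borel bijection $\theta$ with
$\theta_*K=M_\Lambda(X')$. For $h\in\Lambda$, the map $\theta^{-1}h\theta$
is admissible. By Theorem~\ref{thm:admissible} it agrees, off a universally
null set, with an element of $\Gamma$. Both actions are free, so this
defines an injective homomorphism $\Lambda\to\Gamma$. Call its image
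$\Gamma_0$.

Let $\mu\in K$, and let $u\in L^\infty(\mu)$ be a $\Gamma_0$-invariant
probability density. Then $\theta_*(u\mu)$ is $\Lambda$-invariant. Hence
$u\mu\in K$, and $u$ is $\Gamma$-invariant. Lemma~\ref{lem:subgroup} gives
$\Gamma_0=\Gamma$. Let $\kappa$ be the inverse isomorphism. Removing the
saturation of countably many universally null sets makes the equivariance
exact on invariant Borel sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measures}]
A homeomorphism fixing every $\mu\in K$ is admissible. Invariant measures
have full support, so it is an element of $\Gamma$. By
Lemma~\ref{lem:subgroup}, every proper subgroup has an invariant measure
outside $K$. This proves (i). Elements of the uniform measure full group are
admissible, which gives (ii).

For (iii), let $E$ be a regular set that is neither universally null nor
universally conull. We work modulo universally null sets. Suppose $gE\ne E$.
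After replacing $E$ by its complement if necessary, $F=E\setminus g^{-1}E$
is not null. The map exchanging $F$ and $gF$ by $g^{\pm1}$, and fixing the
other points, is in the full group. By (ii) it is $g$. Freeness then gives
$F\cup gF=X$, so $gE=X\setminus E$.

Thus the stabilizer of $E$ has index at most two, and contains some
$h\ne e$. The map equal to $h$ on $E$ and to the identity elsewhere is in
the full group but not in $\Gamma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ambient}]
We first show that the ergodic measures are dense in $K$. Fix $\mu\in K$ and
finitely many continuous test functions depending on finitely many
coordinates. Take $n$ large. On these tests, $\mu$ is close to a finite
convex combination $\sum_ia_i\mu_i$ of ergodic measures on $X_n$.

Choose a tiling with very invariant shapes, and a second with much more
invariant shapes. Inside each large tile, assign the small tiles to the
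indices $i$ in nearly the proportions $a_i$, counting by volume. By (F1) and
(F2), place a $\mu_i$-typical block in the interior of each small tile of
type $i$. All large averages of the resulting point of $X_n$ are close to
those of $\mu$. So its orbit closure carries an ergodic measure close to
$\mu$.

Apply Proposition~\ref{prop:coupling}(i) to this measure, with $T$ the
identity and $\tau$ constant. Some ergodic component of the coupling still
satisfies (i), and it has the same marginal on $X_n$. Its marginal on $X$ is
ergodic and close to $\mu$.

By Corollary~\ref{cor:measures}(iii), the simplex $K$ is not a point, since
otherwise $D^u=L^\infty(X,\mu)$. It is therefore the Poulsen
simplex~\cite{LOS}. Crossed products of free minimal actions of infinite
abelian groups have uniform property $\Gamma$, by Vaccaro~\cite{Vac}. The
uniform tracial completions of unital separable nuclear
$\mathrm C^*$-algebras with this property are classified by their trace
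simplexes~\cite{CCEGSTW}. So the algebras $A^u$ are all isomorphic when the
group is abelian. Now apply Corollary~\ref{cor:measures}(ii) and
Theorem~\ref{thm:main}.
\end{proof}

\section{Invariance of mean dimension}\label{sec:mdim}

Let $\Gamma$ now act on an arbitrary space $X$, and let $f:X\to[0,1]^k$ be
continuous. For finite $F\subset\Gamma$, let $W_\eps(f,F)$ be the least
dimension of a compact polyhedron $P$ admitting continuous maps $\pi:X\to P$
and $h:P\to(\mathbb R^k)^F$ with
\begin{equation}\label{eq:decode}
 |h(\pi x)_\gamma-f(\gamma x)|\le\eps\qquad(x\in X,\ \gamma\in F).
\end{equation}
By subadditivity and the Ornstein--Weiss lemma, $W_\eps(f,F)/|F|$ converges
as $F$ becomes more invariant. The supremum of the limits over $f$ and
$\eps$ is $\mdim(X)$. Nerves and partitions of unity identify this with the
definition by open covers in~\cite{LW}.

\begin{lem}\label{lem:few-errors}
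If, for each $x$, inequality \eqref{eq:decode} fails at no more than
$\eta|F|$ sites, then $W_\eps(f,F)\le\dim P+k\eta|F|$.
\end{lem}

\begin{proof}
Apply $s\mapsto\operatorname{sgn}(s)(|s|-\eps)_+$ to each coordinate of the
vector $(f(\gamma x)-h(\pi x)_\gamma)_\gamma$. The result $\rho(x)$ is
continuous in $x$ and has at most $k\eta|F|$ nonzero coordinates. It thus
lies in a polyhedron of at most that dimension. Replace $\pi$ by
$(\pi,\rho)$, and add the second component to $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdim}]
Let $\theta$ be a uniform measure orbit equivalence from
$\Gamma_1\curvearrowright X_1$ to $\Gamma_2\curvearrowright X_2$. Write
$\theta(\gamma x)=c(\gamma,x)\theta(x)$. Let $\mdim(X_2)<d<\infty$. By
symmetry it suffices to show that $\mdim(X_1)\le d$. Fix
$f:X_1\to[0,1]^k$ and $\eps,\eta>0$. All measure estimates are uniform over
the invariant measures.

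Choose a continuous $f':X_2\to[0,1]^k$ such that
$\{|f-f'\circ\theta|>\eps\}$ has measure less than $\eta$. There are a
finite $B'\subset\Gamma_2$ and $\delta>0$ such that $W_\eps(f',S)\le d|S|$
whenever $|bS\mathbin\triangle S|<\delta|S|$ for all $b\in B'$. Call such
sets $S$ \emph{good}. The inverse cocycle has uniformly small tails, so
there is a finite $B\subset\Gamma_1$ for which
\[
 \Omega=\{x:B'\theta(x)\not\subset\theta(Bx)\}
\]
has measure less than $\eta\delta/4$.

Choose a tiling of $\Gamma_1$ whose shapes $F$ have more than $1/\eta$
sites, and fewer than $\delta|F|/4$ sites $\gamma$ with
$B\gamma\not\subset F$. For a shape $F$, let $s_x:F\to\Gamma_2$ be the map
$\gamma\mapsto c(\gamma,x)$. It is injective by freeness. If
$B\gamma\subset F$ and $\gamma x\notin\Omega$, then
$B's_x(\gamma)\subset s_x(F)$. Consequently
\begin{equation}\label{eq:bad-shape}
 s_x(F)\text{ not good}\quad\Longrightarrow\quad
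 |\{\gamma\in F:\gamma x\in\Omega\}|\ge\delta|F|/4.
\end{equation}

\medskip\noindent\emph{Continuous codes for the shapes.}
Choose $\zeta>0$ with $2\zeta\sum_F|F|<\eta$, summing over the shapes. Fix a
shape $F$. The sets $\{x:s_x=s\}$ are regular, and finitely many of them
cover all but $\zeta$ of $X_1$. For each of the corresponding maps $s$ with
$s(F)$ good, choose $(P_s,\pi_s,h_s)$ witnessing
$W_\eps(f',s(F))\le d|F|$.

Let $C_F$ be the cone over the disjoint union of these polyhedra. Its
dimension is at most $(d+\eta)|F|$. Reindex each $h_s$ by $s$, and extend
them to a continuous map $h_F:C_F\to(\mathbb R^k)^F$. Define
$\Pi_F:X_1\to C_F$ by $\Pi_F(x)=\pi_{s_x}(\theta x)$ when this is defined,
and send all other points to the apex.

In a Euclidean embedding of $C_F$, the coordinates of $\Pi_F$ lie in
$\Cc(X_1)^u$. The cone is an absolute retract. Hence there is a continuous
$\pi_F:X_1\to C_F$ such that $h_F\pi_F$ is within $\eps$ of $h_F\Pi_F$
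outside a set of measure $\zeta$.

\medskip\noindent\emph{Counting errors.}
Let $Y$ be the orbit closure of the tiling. Let $V_F\subset Y$ be the clopen
set of tilings containing the untranslated tile $F$. The sets
$\gamma V_F$, for all shapes $F$ and all $\gamma\in F$, partition $Y$.
Define a continuous function on $X_1\times Y$ by
\[
 \widehat f(\gamma x,\gamma y)=h_F(\pi_Fx)_\gamma
 \qquad(y\in V_F,\ \gamma\in F).
\]
We have $|\widehat f-f|\le3\eps$ outside three sets. They are
$\{|f-f'\circ\theta|>\eps\}$, the towers over the exceptional sets of
measure $\zeta$, and the towers over the points for which $s_x(F)$ is not
good. For any invariant measure on $X_1\times Y$, each has measure at most
$\eta$. For the last set this follows from \eqref{eq:bad-shape}.

By compactness, for all sufficiently invariant $\Phi$, every orbit segment
$\Phi(x,y)$ has at most $4\eta|\Phi|$ points in the closed set
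$\{|\widehat f-f|\ge4\eps\}$. Fix $y$. Map $x$ to the family
$(\pi_F(\gamma x))$, indexed by the tiles $F\gamma\subset\Phi$ of $y$. The
target has dimension at most $(d+\eta)|\Phi|$. For sufficiently invariant
$\Phi$, the maps $h_F$ recover $f$ within $4\eps$ at all but $5\eta|\Phi|$
sites. By Lemma~\ref{lem:few-errors},
\[
 W_{4\eps}(f,\Phi)\le(d+\eta+5k\eta)|\Phi|.
\]
Let $\eta\to0$, and take the supremum over $f$ and $\eps$.
\end{proof}

\section{Classification of Toeplitz extensions}\label{sec:toeplitz}

Let $\Gamma$ act freely and minimally on a Cantor set $Y$. Put
$\widehat Y=Y\times[k]$. For $\mu\in M_\Gamma(Y)$, let $\widehat\mu$ be the
product of $\mu$ with counting measure.

\begin{defn}\label{def:toeplitz}
Let $C\subset\widehat Y$ be closed and nowhere dense, and let
$f:\widehat Y\setminus C\to Z$ be continuous. Put
\[
 X=\{(y,\xi)\in Y\times Z^{\Gamma\times[k]}:
 \xi(\gamma,i)=f(\gamma y,i)\text{ whenever }(\gamma y,i)\notin C\}.
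\]
The diagonal action on $X$ is a \emph{Toeplitz extension} of $Y$ with
alphabet $Z$ if it is minimal and its \emph{intensity}
$m(\mu)=\widehat\mu(C)$ is continuous on $M_\Gamma(Y)$.
\end{defn}

By Dini's theorem, clopen sets decreasing to $C$ approximate it uniformly in
measure. So $C$ is regular. Likewise, for $a\in\Cc(Z)$, the function
$a\circ f$ extended by zero belongs to the completed diagonal of $Y$ on each
sheet.

\begin{lem}\label{lem:matching}
Let $P,Q\subset\widehat Y$ be regular, with $\widehat\mu(P)=\widehat\mu(Q)$
for all $\mu$. Off universally null sets, there is a bijection
$\sigma:P\to Q$ along orbits such that the sets
$\{y:\sigma(y,i)=(gy,j)\}$ are regular.
\end{lem}

\begin{proof}
Given $\eps>0$, approximate $P$ and $Q$ uniformly within $\eps$ by clopen
sets $P'$ and $Q'$. By \cite[Theorem~3.13]{KS}, there is a clopen castle
with arbitrarily invariant shapes and remainder of measure less than
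$\eps/k$. Refine it so that each sheet of each level is inside or outside
each of $P'$ and $Q'$.

Averages over very invariant sets are close to invariant measures. So we may
assume that, in a tower with shape $S$, the numbers of sheets of levels in
$P'$ and in $Q'$ differ by less than $3\eps|S|$. Match as many as possible
by translations. Keep the part of this matching that carries points of $P$
to points of $Q$.

The unmatched sets are regular and have equal measures, at most $6\eps$.
Repeat on them with $\eps\to0$. Each displacement set of the union of these
matchings is a uniform limit of regular sets. The same is true for its
inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
By \cite[Corollary~1.3]{TC}, the affine homeomorphism between the base
simplexes is induced by a uniform measure orbit equivalence
$\theta:Y_1\to Y_2$. Add sheets carrying constant symbols so that both
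extensions have the same $k$. The sets $\theta(C_1)$ and $C_2$ are regular
and have the same measures. Lemma~\ref{lem:matching} gives a bijection
$\sigma:C_1\to C_2$ that follows $\theta$ along orbits. Restrict all these
maps to invariant universally conull sets.

By freeness, a point $(y,\xi)\in X_1$ is the same as a point $y$ together
with a function from $(\Gamma_1y\times[k])\cap C_1$ to $Z$. The group moves
$y$ and leaves this function unchanged. Define
\[
 \Theta(y,\xi)=(\theta y,\ \xi\circ\sigma^{-1}).
\]
This is a Borel orbit equivalence, so it matches the invariant measures. Its
cocycle is that of $\theta$, and its cocycle sets are therefore regular.

Consider the pullback by $\Theta$ of a coordinate function
$a(\xi(\gamma,i))$, where $a\in\Cc(Z)$. Where $(\gamma\theta y,i)\notin C_2$,
it is the pullback of a function in $\Cc(Y_2)^u$. The rest of the space is a
countable union of regular sets, on each of which it is a single coordinate
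function of $X_1$. Thus it belongs to $\Cc(X_1)^u$. These functions and
$\Cc(Y_2)$ generate $\Cc(X_2)$, and the same argument applies to
$\Theta^{-1}$. Hence $\Theta$ is a uniform measure orbit equivalence, and
the pairs are isomorphic.

\medskip\noindent\emph{Mean dimension.}
Suppose $Y$ is uniquely ergodic and $Z$ is a finite polyhedron. We check, as
in~\cite{LW}, that $\mdim(X)=m\dim Z$.

For each finite $F$, some $y$ has at least $m|F|$ points of $C$ in
$Fy\times[k]$. The fibre over $y$ contains the corresponding product of
top-dimensional cubes of $Z$. Lebesgue's covering theorem gives the lower
bound. For the upper bound, take a clopen $C'\supset C$ of measure less than
$m+\eta$. Outside $C'$, the function $f$ is uniformly approximable by
locally constant functions. A long orbit block is therefore approximately
determined by discrete data and at most $(m+2\eta)|F|$ symbols.

If $\dim Z>0$, equal mean dimensions thus give equal intensities, and the
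pairs are isomorphic. The converse is Theorem~\ref{thm:mdim}.

\medskip\noindent\emph{Existence.}
Let $m>0$ and take $k>m$. List the triples $(V,F,z)$, where $V\subset Y$ is
clopen, $F\subset\Gamma\times[k]$ is finite, and $z$ maps $F$ to a fixed
countable dense subset of $Z$. We construct decreasing clopen sets
$C^n\subset\widehat Y$, with measures greater than $m$ and tending to $m$.
We define $f$ to be locally constant on their complements.

At the step for $(V,F,z)$, suppose some $y\in V$ has $(\gamma y,i)\in C^n$
for all $(\gamma,i)\in F$. Choose a small clopen neighborhood $W\subset V$
of $y$. Remove from $C^n$ the disjoint sets $\gamma W\times\{i\}$, and put
$f=z(\gamma,i)$ on them. At every step, remove a further clopen set to bring
the measure below $m+1/n$, and let $f$ be constant on it.

The set $C=\bigcap_nC^n$ is closed, nowhere dense, and of measure $m$. The
points $y$ whose orbits avoid $C$ on every sheet form a dense $G_\delta$,
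and they have singleton fibres. By construction these fibres are dense in
$X$. Every nonempty closed invariant subset of $X$ maps onto $Y$, and so
contains all of them. Hence $X$ is minimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M.~Boyle and J.~Tomiyama, \emph{Bounded topological orbit
equivalence and $C^*$-algebras}, J. Math. Soc. Japan \textbf{50} (1998).

\bibitem{CCEGSTW} J.~R. Carri\'on, J.~Castillejos, S.~Evington, J.~Gabe,
C.~Schafhauser, A.~Tikuisis, and S.~White, \emph{Tracially complete
$C^*$-algebras}, arXiv:2310.20594.

\bibitem{CFW} A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable
equivalence relation is generated by a single transformation}, Ergodic
Theory Dynam. Systems \textbf{1} (1981).

\bibitem{DHZ} T.~Downarowicz, D.~Huczek, and G.~Zhang, \emph{Tilings of
amenable groups}, J. Reine Angew. Math. \textbf{747} (2019).

\bibitem{Dye} H.~A. Dye, \emph{On groups of measure preserving
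transformations. I}, Amer. J. Math. \textbf{81} (1959).

\bibitem{TC} G.~A. Elliott and Z.~Niu, \emph{Classification of uniform
tracial Cartan pairs for amenable group actions}, arXiv:2611.40355.

\bibitem{UR} G.~A. Elliott and Z.~Niu, \emph{Uniform measure equivalence
relations, hyperfiniteness, and Cartan pairs}, arXiv:2611.40364.

\bibitem{ENrc} G.~A. Elliott and Z.~Niu, \emph{Mean dimension and radius of
comparison}, arXiv:2610.11143.

\bibitem{FSZ} J.~Frisch, B.~Seward, and A.~Zucker, \emph{Minimal subdynamics
and minimal flows without characteristic measures}, Forum Math. Sigma
\textbf{12} (2024).

\bibitem{FT} J.~Frisch and O.~Tamuz, \emph{Symbolic dynamics on amenable
groups: the entropy of generic shifts}, Ergodic Theory Dynam. Systems
\textbf{37} (2017).

\bibitem{GPS} T.~Giordano, I.~F. Putnam, and C.~F. Skau, \emph{Topological
orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math.
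\textbf{469} (1995).

\bibitem{KS} D.~Kerr and G.~Szab\'o, \emph{Almost finiteness and the small
boundary property}, Comm. Math. Phys. \textbf{374} (2020).

\bibitem{Li} X.~Li, \emph{Continuous orbit equivalence rigidity}, Ergodic
Theory Dynam. Systems \textbf{38} (2018).

\bibitem{Lin95} E.~Lindenstrauss, \emph{Lowering topological entropy},
J. Anal. Math. \textbf{67} (1995).

\bibitem{LW} E.~Lindenstrauss and B.~Weiss, \emph{Mean topological
dimension}, Israel J. Math. \textbf{115} (2000).

\bibitem{LOS} J.~Lindenstrauss, G.~Olsen, and Y.~Sternfeld, \emph{The
Poulsen simplex}, Ann. Inst. Fourier \textbf{28} (1978).

\bibitem{Mey} T.~Meyerovitch, \emph{A new notion of dimension for dynamical
systems and shift embeddability}, arXiv:2601.13161.

\bibitem{Niu} Z.~Niu, \emph{Comparison radius and mean topological
dimension: $\mathbb Z^d$-actions}, Canad. J. Math. \textbf{76} (2024).

\bibitem{OW} D.~S. Ornstein and B.~Weiss, \emph{Ergodic theory of amenable
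group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.)
\textbf{2} (1980).

\bibitem{Vac} A.~Vaccaro, \emph{Stable rank one, tracial local homogeneity
and uniform property $\Gamma$}, arXiv:2604.24682.

\end{thebibliography}
\end{document}
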